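# Wave invariants at elliptic closed geodesics by Duhamel's principle

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

This article gives a short proof of Zelditch's formula [Z.1, Theorem A] for the wave invariants of an elliptic closed geodesic. Let $(M,g)$ be a closed Riemannian manifold of dimension $n+1$, and let $U(t)=e^{it\sqrt\Delta}$. A non-degenerate closed geodesic $\gamma$ of length $L$, possibly iterated or self-intersecting, contributes to $\operatorname{Tr}U(t)$ a singularity [DG]
$$e_\gamma(t)\sim a_{\gamma,-1}(t-L+i0)^{-1}+\sum_{k\ge0}a_{\gamma k}(t-L+i0)^k\log(t-L+i0).\tag{0.1}$$
Zelditch's theorem expresses $a_{\gamma k}$ as the integral over $\gamma$ of a polynomial in the curvature, the Jacobi fields and the Floquet invariants, subject to four bounds. We derive this expression from Duhamel's principle and the canonical commutation relations, without constructing a Birkhoff normal form. Three of the bounds come out as stated. The fourth is false as printed when $k\ge1$, and we prove the optimal bound in its place.

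We first fix notation. Let $(s,y)$ be Fermi coordinates relative to a parallel orthonormal normal frame $e_1,\dots,e_n$ along $\gamma$. We assume that the linear Poincaré map $P_\gamma$ has eigenvalues $e^{\pm i\alpha_j}$, and that
$$e^{i\ell\cdot\alpha}\neq1\quad\text{for }\ell\in\mathbb Z^n,\ \ 0<|\ell_1|+\dots+|\ell_n|\le3.\tag{0.2}$$
This is weaker than the rational independence of $\alpha_1,\dots,\alpha_n,\pi$ assumed in [Z.1]. Let $\omega(X,Y)=X\cdot\dot Y-\dot X\cdot Y$ be the Wronskian. For a suitable choice of the signs of the $\alpha_j$, there are normal Jacobi fields $Y_j=\sum_l y_{jl}e_l$ with
$$P_\gamma Y_j=e^{i\alpha_j}Y_j,\qquad \omega(Y_j,Y_l)=0,\qquad\omega(\bar Y_j,Y_l)=i\delta_{jl}.$$
The *Floquet invariants* are $\beta_j=(1-e^{i\alpha_j})^{-1}$.

Following [Z.1], a *Fermi–Jacobi polynomial* is built from complete contractions of the tensors $\nabla^mR$, $\dot\gamma$, $Y_j$, $\dot Y_j$ and their conjugates, by taking sums, products and indefinite integrals. Two kinds of indefinite integral occur in [Z.1]:

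- the *based primitive* $\int_0^sf$;
- when $f(s+L)=e^{i\theta}f(s)$ with $e^{i\theta}\ne1$, the *Floquet primitive* $(e^{i\theta}-1)^{-1}\int_s^{s+L}f$. This is the unique primitive with the same multiplier as $f$; compare [Z.1, (2.27)–(2.30)].

A *Fermi–Jacobi–Floquet polynomial* may also have polynomials in $L$ and the $\beta_j$ as coefficients. Weights record behavior under scaling of the metric. The jet $\partial^\nu_{s,y}g_{ab}(s,0)$ has weight $-|\nu|$, and $y_{jl},\dot y_{jl},\beta_j$ have weights $\frac12,-\frac12,0$. The length $L$ and each integration have weight $1$.

**Theorem A.** *Assume (0.2). For every $k\ge0$,*
$$a_{\gamma k}=\frac{a_{\gamma,-1}}{L}\int_0^LI_{\gamma k}(s)\,ds,$$
*where:*

*(i) $I_{\gamma k}$ is a universal Fermi–Jacobi–Floquet polynomial, homogeneous of weight $-k-1$, in the data $L,\ y_{jl},\ \dot y_{jl},\ \partial^\nu g$ with $|\nu|\le2k+4$;*

*(ii) its degree in the Jacobi field components is at most $6k+6$;*

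*(iii) each of its terms has at most $2k+1$ indefinite integrations;*

*(iv) its degree in the $\beta_j$ is at most $2k+2$, and the terms containing a derivative of $g$ of order $2k+4$ have degree at most $k+2$.*

*There is also such a formula using only based primitives. It satisfies (i)–(iii) and has degree at most $3k+3$ in the $\beta_j$. Neither $2k+2$ nor $3k+3$ can be lowered, for any $k$, even on surfaces.*

The weightless factor $a_{\gamma,-1}/L$ is implicit in the statement in [Z.1] and is displayed in the example that follows it there.

In [Z.1], and again in [Z.2], part (iv) asserts degree at most $k+2$ for all terms. This agrees with our bound for $k=0$. For $k\ge1$ it fails on tori of revolution (§5.2). The discrepancy can be seen in [Z.1, (5.3.2)]: that formula contains not only the normal form coefficient $\tilde p_{k+1}$, of degree $k+2$ in the actions, but also $\tilde p_1^{\,k+1}$, of degree $2k+2$.

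As an example, on a surface with Gauss curvature $K$ and normal derivatives $K_y,K_{yy}$, we obtain
$$\begin{aligned}\frac{a_{\gamma0}}{a_{\gamma,-1}}={}&\frac18\int_0^L\Big[K-(2\beta-1)^2\big(|\dot Y|^4+(K_{yy}-K^2)|Y|^4\big)\Big]ds\\&-\frac i{12}\int_0^L\!\!\int_0^sK_y(s)K_y(s')\big[2\Gamma(s,s')^3+3\Gamma(s,s)\Gamma(s,s')\Gamma(s',s')\big]ds'ds,\end{aligned}\tag{0.3}$$
where $\Gamma(s,s')=\beta Y(s)\bar Y(s')+(\beta-1)\bar Y(s)Y(s')$.

The proof has two steps. Write $D=-i\partial$ and $\epsilon=\lambda^{-1/2}$. Conjugate $-(\Delta-\lambda^2)/2\lambda$ by $e^{-i\lambda s}$, set $y=\epsilon u$, and expand in $\epsilon$. The result is a formal series
$$\mathcal L_\epsilon=\mathcal L+\sum_{j\ge1}\epsilon^j\mathcal L_j,\qquad\mathcal L=D_s-H(s),\qquad H(s)=\tfrac12\big(|D_u|^2+K(s)u\cdot u\big),$$
where $K(s)$ is the curvature matrix in the Jacobi equation $\ddot Y+KY=0$. Let $\mu(s)$ solve $\dot\mu=iH\mu$ with $\mu(0)=I$, and put $\tilde B(s)=\mu(s)^{-1}B(s)\mu(s)$. Give $u$ and $D_u$ the weights $\frac12$ and $-\frac12$. The first step inverts $\mathcal L_\epsilon$ by Euclidean division.

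**Theorem B.** *There are series $Q=\sum_{j\ge1}\epsilon^jQ_j(s)$ and $F=1+\sum_{j\ge1}\epsilon^jF_j(s)$ whose coefficients are universal $O(n)$-invariant polynomials in $u$, $D_u$ and the jets of $g$ at $\gamma(s)$, with the following properties.*

*(a) $Q_j$ has weight $-1-j/2$, has degree at most $j+2$ in $(u,D_u)$, and involves jets of order at most $j+2$. For $F_j$ these three numbers are $-j/2$, $j$ and $j$. Both have the parity of $j$ in $(u,D_u)$.*

*(b) Let $f\in C_c^\infty(\mathbb R,\mathcal S(\mathbb R^n))$. To the right of the support of $f$, the formal solution of $\mathcal L_\epsilon w=f$ that vanishes for $s\ll0$ is $w(s)=i\int G(s,s')f(s')\,ds'$, where*
$$G(s,s')=\mu(s)\mathcal V(s,s')\tilde F(s')\mu(s')^{-1},$$
$$\mathcal V(s,s')=\sum_{m\ge0}i^m\int_{s'<s_1<\dots<s_m<s}\tilde Q(s_m)\cdots\tilde Q(s_1)\,ds_1\cdots ds_m.$$

The second step shows that the wave trace can be computed from $G$ term by term. Below, $\langle B\rangle$ is the normalized trace of $B$ against the monodromy operator of $\mathcal L$. It is defined in §1.3 and is computed by Wick's rule.

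**Theorem C.** *As formal series,*
$$1+\sum_{k\ge0}\frac{k!}{(i\lambda)^{k+1}}\frac{a_{\gamma k}}{a_{\gamma,-1}}=\frac1L\int_0^L\big\langle\mathcal V(L,s)\tilde F(s)\mathcal V(s,0)\big\rangle\,ds.$$

Theorem A then follows by counting.

The earlier all-order calculations at such an orbit use a quantum Birkhoff normal form, either of the operator (Guillemin [G], Zelditch [Z.1,2], Guillemin–Paul [GP]) or of its monodromy (Iantchenko–Sjöstrand–Zworski [ISZ]). The proof in [Z.1] solves an infinite sequence of homological equations, assembles the solutions into a Fourier integral operator, determines which jets affect the trace, and evaluates a non-commutative residue. All that remains of this here is the first homological equation, which is needed only for the bound $2k+2$.

Several ingredients are borrowed.

- The rescaling and the quadratic model come from Babich–Buldyrev [BB] and [Z.1].
- Reducing the trace to a transversal is the idea behind the monodromy formula of Sjöstrand–Zworski [SZ], although we do not use that formula.
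- Wave packets and metaplectic operators appear in the proofs of the trace formula in [CRR] and [CV].
- Deriving Wick's rule from cyclicity is Gaudin's argument [Ga].
- For Schrödinger operators, Gaspard–Alonso [GA] and Grémaud [Gre] obtained analogues of (0.3) from formal path integrals.
- The count behind $3k+3$ has a counterpart for billiards in [KKV].

We rely on three standard facts, stated where they are used: the Taylor expansion of a metric in Fermi coordinates, the covariance of the Weyl calculus, and the fact that $U(t)$ is a Fourier integral operator.

The paper is arranged as follows.

§1: The model

§2: Semi-classical inverse of the Laplacian: Proof of Theorem B

§3: Traces and wave invariants: Proof of Theorem C

§4: Local formulae: Proof of Theorem A

§5: Explicit formulae and sharpness in dimension 2

## 1. The model

### 1.1. Fermi coordinates

The map $\iota(s,y)=\exp_{\gamma(s)}\sum y_le_l(s)$ is a local diffeomorphism on $\mathbb R\times\{|y|<r_0\}$ for small $r_0$. It satisfies $\iota(s+L,y)=\iota(s,Ty)$, where $T\in O(n)$ is the holonomy of the frame. Identifying normal vectors with their components, we have $TY_j(s+L)=e^{i\alpha_j}Y_j(s)$.

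The Taylor coefficients of $g_{ab}$ at $y=0$ are universal $O(n)$-equivariant polynomials in the components of the $\nabla^mR$ along $\gamma$ [Gr, Ch. 9]. In particular, with the index $0$ referring to $s$,
$$g^{ab}=\delta^{ab}+O(|y|^2),\qquad g^{00}=1+K(s)y\cdot y+O(|y|^3).\tag{1.1}$$

### 1.2. The linear evolution and its monodromy

Since $H(s)$ is a real quadratic Hamiltonian, $\mu(s)$ is a smooth family of metaplectic operators. They are unitary and preserve $\mathcal S(\mathbb R^n)$, and conjugation by them acts on Weyl symbols by linear symplectic maps [F, Chs. 2 and 4].

Put $X(s)=\tilde u(s)$. Differentiating gives $\tilde D_u=-\dot X$ and $\ddot X+KX=0$. Hence
$$X(s)=\sum_j\big(Y_j(s)A_j+\bar Y_j(s)A_j^*\big),\qquad A_j=i\big(\bar Y_j(0)\cdot D_u+\dot{\bar Y}_j(0)\cdot u\big).\tag{1.2}$$
The normalization of the $Y_j$ gives $[A_j,A_l]=0$ and $[A_j,A_l^*]=\delta_{jl}$. The $A_j,A_j^*$ generate the algebra $\mathcal E$ of polynomials in $u$ and $D_u$.

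Let $\tau f(u)=f(T^{-1}u)$, and define the *monodromy operator* $\mathcal M=\tau\mu(L)$. Suppose $B(s)$ is an invariant polynomial in $u$, $D_u$ and the jets of $g$. Then $\tau B(s+L)=B(s)\tau$. Taking $B=H$ gives $\tau\mu(s+L)=\mu(s)\mathcal M$, and therefore
$$\tilde B(s+L)=\mathcal M^{-1}\tilde B(s)\mathcal M.\tag{1.3}$$
In the same way $\mathcal M^{-1}X(s)\mathcal M=TX(s+L)$, which says that
$$\mathcal M^{-1}A_j\mathcal M=e^{i\alpha_j}A_j,\qquad\mathcal M^{-1}A_j^*\mathcal M=e^{-i\alpha_j}A_j^*.\tag{1.4}$$

### 1.3. Traces

We say that an operator $\mathcal K:\mathcal S\to\mathcal S'$ with Weyl symbol $\sigma$ *has trace* $\operatorname{tr}\mathcal K$ if
$$(2\pi)^{-n}\int\sigma(z)\chi(z/r)\,dz\longrightarrow\chi(0)\operatorname{tr}\mathcal K\qquad(r\to\infty)$$
for every $\chi\in\mathcal S(\mathbb R^{2n})$.

Recall that $\int e^{iq}p$ is defined by integration by parts when $q$ is a non-degenerate real quadratic form and $p$ is a polynomial. If a factor $\chi(z/r)$ is inserted, with $z$ any linear function of the variables, the integral tends to $\chi(0)\int e^{iq}p$ by dominated convergence.

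**(1.5) Lemma.** *(a) If $\mathcal K$ has a trace, then $\operatorname{tr}\mu(s)\mathcal K\mu(s)^{-1}=\operatorname{tr}\mathcal K$, and $\operatorname{tr}[A,\mathcal K]=0$ for every linear form $A$ in $u,D_u$.*

*(b) Suppose $\mathcal K$ has kernel $\int e^{iq(u,u',\vartheta)}p(u,u',\vartheta)\,d\vartheta$, where $p$ is a polynomial and $q$ is a real quadratic form whose restriction to $u'=u$ is non-degenerate. Then*
$$\operatorname{tr}\mathcal K=\iint e^{iq(u,u,\vartheta)}p(u,u,\vartheta)\,d\vartheta\,du.$$

**Proof.** (a) Conjugation composes $\sigma$ with a linear map of determinant one. The symbol of $[A,\mathcal K]$ is a directional derivative of $\sigma$, and moving that derivative onto $\chi(z/r)$ produces a factor $1/r$.

(b) The pairing of $\sigma$ with $\chi(\cdot/r)$ is an oscillatory integral in $(x,v,\xi,\vartheta)$ with phase $q(x+\frac v2,x-\frac v2,\vartheta)-v\cdot\xi$. A linear shift of $\xi$ turns this phase into $q(x,x,\vartheta)-v\cdot\xi$, which is non-degenerate. We may therefore let $r\to\infty$. The integration in $(v,\xi)$ then sets $v=0$ and gives the factor $(2\pi)^n$. ∎

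**(1.6) Proposition.** *For $B\in\mathcal E$ the operator $\mathcal MB$ has a trace, and $\operatorname{tr}\mathcal M\ne0$. The mean $\langle B\rangle=\operatorname{tr}(\mathcal MB)/\operatorname{tr}\mathcal M$ satisfies, for $B,C\in\mathcal E$,*
$$\langle CB\rangle=\langle\mathcal M^{-1}B\mathcal M\,C\rangle,\tag{1.7}$$
$$\langle A_jB\rangle=\beta_j\langle[A_j,B]\rangle,\qquad\langle A_j^*B\rangle=(1-\beta_j)\langle[A_j^*,B]\rangle.\tag{1.8}$$

**Proof.** Let $a_j$ be the symbol of $A_j$. Left and right multiplication by $A_j$ act on symbols as $a_j\pm\frac12\partial_{\bar a_j}$, and those by $A_j^*$ as $\bar a_j\mp\frac12\partial_{a_j}$. Thus (1.4) is a first order system for the symbol of $\mathcal M$. Its solutions are the multiples of Mehler's Gaussian
$$\exp\Big(2i\sum_j\tan(\alpha_j/2)|a_j|^2\Big),$$
which is non-degenerate. The symbol of $\mathcal MB$ is this Gaussian times a polynomial. This proves the first two assertions.

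For $B$ linear, (1.7) follows from Lemma (1.5a). The general case follows by moving one linear factor at a time. Finally, (1.7) and (1.4) give $\langle BA_j\rangle=e^{i\alpha_j}\langle A_jB\rangle$ and $\langle BA_j^*\rangle=e^{-i\alpha_j}\langle A_j^*B\rangle$, which is (1.8). ∎

Each use of (1.8) shortens a word in the $A_j,A_j^*$ by two letters. We conclude:

**(1.9)** *The mean of a word of length $d$ is a universal polynomial in the $\beta_j$ of degree at most $d/2$.*

More precisely, iterating (1.8) gives Wick's rule: the mean of a product of linear forms is the sum, over all pairings, of the products of the means of the pairs. The basic pair is
$$\Gamma(s,s')=\langle X(s)\otimes X(s')\rangle=\sum_j\big[\beta_jY_j(s)\otimes\bar Y_j(s')+(\beta_j-1)\bar Y_j(s)\otimes Y_j(s')\big].$$

## 2. Semi-classical inverse of the Laplacian: Proof of Theorem B

We let $\Delta$ act on half-densities. In Fermi coordinates,
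$$\Delta=\sum D_ag^{ab}D_b+J^{-1/2}\sum\partial_a\big(g^{ab}\partial_bJ^{1/2}\big),\qquad J=(\det g_{ab})^{1/2}.$$
By definition, $\mathcal L_\epsilon$ is the Taylor expansion of $-\frac12\epsilon^2(\Delta-\epsilon^{-4})$ after the substitutions $y\to\epsilon u$, $D_y\to\epsilon^{-1}D_u$, $D_s\to D_s-\epsilon^{-2}$. By (1.1), no negative powers of $\epsilon$ remain and the constant term is $\mathcal L$.

Each $\mathcal L_j$ is an invariant polynomial in $u$, $D_u$, $D_s$ and the jets of $g$. Give $\epsilon$ weight $\frac12$ and $D_s$ weight $-1$. The substitutions preserve weights and $\Delta$ has weight $-2$, so $\mathcal L_j$ has weight $-1-j/2$.

Next, give $u$ and $D_u$ degree $1$, $D_s$ degree $2$, and the jets degree $0$. A term $y^\kappa D_s^pD_y^\nu$ of $\Delta$ has $p+|\nu|\le2$. It produces multiples of $\epsilon^ju^\kappa D_s^{p'}D_u^\nu$ with $p'\le p$ and $j=2+|\kappa|-|\nu|-2(p-p')$. Such a monomial has degree $j-2+2(p+|\nu|)$. Hence
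$$\deg\mathcal L_j\le j+2.\tag{2.1}$$

**Proof of Theorem B.** The operator $\mathcal L=D_s-H$ is monic in $D_s$, so we can divide by it on either side, with a remainder free of $D_s$. If the dividend has degree at most $d$, the quotient has degree at most $d-2$ and the remainder has degree at most $d$. Division also respects weights and invariance.

For $j\ge1$, define quotients $E_j,E'_j$ and remainders $Q_j,F_j$ recursively by
$$E_j\mathcal L+Q_j=-\mathcal L_j-\sum_{0<l<j}E_l\mathcal L_{j-l},\qquad\mathcal LE_j'+F_j=E_j+\sum_{0<l<j}Q_lE'_{j-l}.$$
With $E=1+\sum\epsilon^jE_j$ and $E'=\sum\epsilon^jE'_j$, these equations say
$$E\mathcal L_\epsilon=\mathcal L-Q,\qquad E=(\mathcal L-Q)E'+F.\tag{2.2}$$

By (2.1) and induction, $E_j,Q_j,E_j',F_j$ have degrees at most $j$, $j+2$, $j-2$, $j$. The weights of $Q_j$ and $F_j$ are $-1-j/2$ and $-j/2$.

Consider a monomial of $Q_j$ containing $u^\kappa D_u^\nu$. Its weight forces the total number of derivatives on the metric in its coefficient to be
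$$1+\tfrac12(j+|\kappa|-|\nu|)\le j+2.\tag{2.3}$$
For $F_j$ the number is $\frac12(j+|\kappa|-|\nu|)\le j$. These numbers are integers, so $|\kappa|+|\nu|\equiv j \pmod 2$. This proves (a).

On functions vanishing for $s\ll0$, the operator $\mathcal L=\mu D_s\mu^{-1}$ is invertible. Hence $\mathcal L_\epsilon$ and $\mathcal L-Q$ are invertible on formal series of such functions. By (2.2),
$$\mathcal L_\epsilon^{-1}f=E'f+(\mathcal L-Q)^{-1}Ff.$$
The first term vanishes off the support of $f$. Since $\mathcal L-Q=\mu(D_s-\tilde Q)\mu^{-1}$ and $\partial_s\mathcal V=i\tilde Q\mathcal V$, Duhamel's formula identifies the second term with $i\int_{-\infty}^sG(s,s')f(s')\,ds'$. This proves (b). ∎

## 3. Traces and wave invariants: Proof of Theorem C

Fix a small $\delta>0$. Choose $\psi\in C_c^\infty(-\delta,\delta)$ with $\int\psi=1$, and $\rho_0\in C_c^\infty(L-4\delta,L+4\delta)$ equal to $1$ on $[L-3\delta,L+3\delta]$. Then $\rho(t)=\int\rho_0(t+t')\psi(t')\,dt'$ equals $1$ near $L$. Put
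$$U_\lambda=\int\rho(t)e^{-i\lambda t}U(t)\,dt.$$
Taking Fourier transforms in (0.1) gives, as $\lambda\to+\infty$,
$$\int\rho(t)e^{-i\lambda t}e_\gamma(t)\,dt\sim-2\pi i\,e^{-i\lambda L}\Big(a_{\gamma,-1}+\sum_{k\ge0}\frac{k!\,a_{\gamma k}}{(i\lambda)^{k+1}}\Big).\tag{3.1}$$

We first identify the rescaled kernel of $U_\lambda$ by testing it on wave packets. We then check that its expansion can be integrated over the diagonal.

### 3.1. Wave packets

Let $\chi(y)$ be a radial cutoff, supported in $|y|<r_0$ and equal to $1$ near $0$. For $f\in C_c^\infty(\mathbb R,\mathcal S)$, define a half-density on $M$ by
$$W_\lambda f=\iota_*\big(\lambda^{n/4}e^{-i\lambda s}\chi(y)f(s,\sqrt\lambda\,y)\,|ds\,dy|^{1/2}\big),$$
where $\iota_*$ sums over preimages. This push-forward commutes with $\Delta$, so Taylor's formula gives the asymptotic expansion
$$(\Delta-\lambda^2)W_\lambda f\sim-2\lambda W_\lambda\mathcal L_\epsilon f\quad\text{in }L^2(M).\tag{3.2}$$

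Fix $s_0$, and let $\mathcal I=(s_0-\delta,s_0+\delta)$.

**(3.3) Lemma.** *For $f,f'\in C_c^\infty(\mathcal I\times\mathbb R^n)$,*
$$(U_\lambda W_\lambda f,W_\lambda f')\sim e^{-i\lambda L}\iint\big(\tau G(s+L,s')f(s'),f'(s)\big)\,ds'\,ds.$$

**Proof.** We solve
$$\big(D_t+\tfrac12\epsilon^2D_t^2+\mathcal L_\epsilon\big)w=\psi(t)f\tag{3.4}$$
by a formal series $w=\sum\epsilon^jw_j(t,s,u)$ vanishing for $t\le-\delta$. The leading operator is $\mu(D_t+D_s)\mu^{-1}$, so each $w_j$ is found by integrating along the lines $s-t=\mathrm{const}$. It is smooth with values in $\mathcal S$, and is supported in $|s-t-s_0|\le2\delta$. Integrating (3.4) in $t$ gives
$$\int w\,dt=\mathcal L_\epsilon^{-1}f.\tag{3.5}$$

Truncate $w$ at order $\epsilon^N$ and put $v=e^{i\lambda t}W_\lambda w$. By (3.2) and (3.4), for bounded $t$,
$$(\partial_t^2+\Delta)v=-2\lambda e^{i\lambda t}\psi(t)W_\lambda f+O_{L^2}(\lambda\epsilon^{N+1}).$$
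Since $\|\cos t\sqrt\Delta\|\le1$, Duhamel's formula gives, for $t>\delta$,
$$\partial_tv(t)=-2\lambda\int\cos\big((t-t')\sqrt\Delta\big)e^{i\lambda t'}\psi(t')\,dt'\;W_\lambda f+O_{L^2}(\lambda\epsilon^{N+1}).$$

Multiply by $-\lambda^{-1}\rho_0(t)e^{-i\lambda t}$ and integrate in $t$. On the right we obtain the operator $2\int\rho(t)e^{-i\lambda t}\cos(t\sqrt\Delta)\,dt$. It equals $U_\lambda+O(\lambda^{-\infty})$, because $\lambda+\sqrt\Delta\ge\lambda$. On the left we integrate by parts. As $N$ is arbitrary,
$$U_\lambda W_\lambda f\sim W_\lambda h,\qquad h=-i\int(\rho_0+i\epsilon^2\dot\rho_0)\,w\,dt.$$

The series $h$ is supported in $|s-s_0-L|\le6\delta$, a region on which $\iota$ is injective. For $s\in\mathcal I+L$, only times with $|t-L|<3\delta$ contribute, and there $\rho_0=1$. So (3.5) and Theorem B give $h(s)=\int G(s,s')f(s')\,ds'$ on $\mathcal I+L$. Finally, $W_\lambda h=e^{-i\lambda L}W_\lambda\big(\tau h(\cdot+L)\big)$, because $\iota(s+L,y)=\iota(s,Ty)$. ∎

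### 3.2. Integration over the diagonal

By [DG, Theorem 1.1], the kernel of $U(t)$ is a classical Fourier integral distribution associated with the geodesic flow. Consider the point of its canonical relation that describes one circuit of $\gamma$ starting at $\gamma(s_0)$. Microlocally near this point, the kernel is an oscillatory integral with a non-degenerate homogeneous phase $\varphi(t,x,x',\theta)$, $\theta\in\mathbb R^d$.

Replace $\theta$ by $\lambda\theta$, and put $\zeta=(t,\theta)$ and $\Phi=\varphi-t$. Integration by parts in $t$ localizes to $\varphi_t\approx1$. Modulo $O(\lambda^{-\infty})$, the corresponding piece of $U_\lambda$ is
$$U^0_\lambda(s,y;s',y')=\lambda^{(n+d+1)/2}\int e^{i\lambda\Phi}b\,d\zeta,\qquad b\sim\sum_{l\ge0}\lambda^{-l}b_l,$$
with $b$ supported in a neighborhood of one point. We take this neighborhood small, and then $\delta$ smaller. By compactness one $\delta$ serves for all $s_0$.

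The packets $W_\lambda f$ and $W_\lambda f'$ concentrate on the orbit, so $U_\lambda^0$ may replace $U_\lambda$ in Lemma (3.3). Moreover, $e_\gamma$ is by definition the part of the trace coming from a microlocal neighborhood of the orbit. The left side of (3.1) is therefore obtained by integrating $\int U_\lambda^0(s,y;s,y)\,dy$ once around the primitive geodesic, using a partition of unity in $s$.

For $s,s'\in\mathcal I$, the arc of $\gamma$ from $s'$ to $s+L$ determines a point $\zeta(s,s')$. At $y=y'=0$, $\zeta=\zeta(s,s')$, the derivatives of $\Phi$ in $(y,y',\zeta)$ vanish, and $\Phi=-(L+s-s')$ by Euler's identity. Thus
$$\Psi(y,y',\zeta')=\Phi\big(s,y;s',y';\zeta(s,s')+\zeta'\big)+L+s-s'$$
vanishes to second order at $0$. Let $q$ be its quadratic part.

For $s=s'$, and hence for all $s,s'\in\mathcal I$, the restriction of $q$ to $y'=y$ is non-degenerate. Indeed, a null vector gives a tangent vector to the canonical relation along which $s$, $s'$ and the energy are constant, and whose initial and final transversal components agree. These components form a fixed vector of $P_\gamma$, so they vanish. The whole tangent vector then vanishes, and so does the null vector, because $\varphi$ is non-degenerate.

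Now substitute $(y,y',\zeta')=\epsilon(u,u',\vartheta)$ and expand the integrand in $\epsilon$. Formally,
$$\lambda^{-n/2}e^{i\lambda(L+s-s')}U^0_\lambda(s,\epsilon u;s',\epsilon u')\sim\sum_j\epsilon^j\mathcal K_j(s,s'),\qquad\mathcal K_j=\int e^{iq}p_j\,d\vartheta,\tag{3.6}$$
where the $p_j$ are polynomials in $(u,u',\vartheta)$ depending smoothly on $s,s'$.

**(3.7) Lemma.** *The expansion (3.6) holds, uniformly in $s,s'$:*

*(a) after pairing with a function in $C_c^\infty(\mathbb R^{2n})$;*

*(b) after setting $s'=s$, $u'=u$ and integrating in $u$.*

**Proof.** Treat each $b_l$ separately. In both cases we have an integral in a variable $z$, equal to $(u,u',\vartheta)$ in (a) and to $(u,\vartheta)$ in (b). Its phase is $\Psi_\epsilon(z)=\epsilon^{-2}\Psi(\epsilon z)$, which is smooth up to $\epsilon=0$.

For large $z$ in the support of the amplitude, $|\nabla\Psi_\epsilon(z)|\ge c|z|$ uniformly in $\epsilon$. In (b) this is the non-degeneracy just proved. In (a) it holds because $u,u'$ are bounded and $\vartheta\mapsto\nabla q(0,0,\vartheta)$ is injective.

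The $z$-derivatives of the amplitude, and those of $\Psi_\epsilon$ of order at least two, are uniformly bounded. Each $\epsilon$-derivative of the integrand costs at most a factor $(1+|z|)^3$, while each integration by parts gains $(1+|z|)^{-1}$. So the integral is smooth up to $\epsilon=0$, and its Taylor series is obtained by differentiating under the integral sign. ∎

**Proof of Theorem C.** Compare Lemma (3.7a) with Lemma (3.3). Asymptotic expansions are unique, and both sets of coefficients are continuous in $(s,s')$. Hence
$$\sum\epsilon^j\mathcal K_j(s,s')=\tau G(s+L,s').$$
Lemmas (3.7b) and (1.5b) now give
$$\int U_\lambda^0(s,y;s,y)\,dy\sim e^{-i\lambda L}\operatorname{tr}\tau G(s+L,s).$$
Since $\tau\mu(s+L)=\mu(s)\mathcal M$, Lemma (1.5a) shows that
$$\operatorname{tr}\tau G(s+L,s)=\operatorname{tr}\mathcal M\cdot\langle\mathcal V(s+L,s)\tilde F(s)\rangle.$$
By (1.3), $\mathcal V(s+L,s)=\mathcal M^{-1}\mathcal V(s,0)\mathcal M\,\mathcal V(L,s)$. So by (1.7) the last mean equals $\langle\mathcal V(L,s)\tilde F(s)\mathcal V(s,0)\rangle$.

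Let $L^\#$ be the primitive length. The interval $[0,L]$ covers the orbit $L/L^\#$ times, so (3.1) is asymptotic to
$$e^{-i\lambda L}L^\#\operatorname{tr}\mathcal M\cdot\frac1L\int_0^L\langle\mathcal V(L,s)\tilde F(s)\mathcal V(s,0)\rangle\,ds.$$
The leading terms give $-2\pi i\,a_{\gamma,-1}=L^\#\operatorname{tr}\mathcal M\neq0$. Dividing by them proves the theorem. ∎

## 4. Local formulae: Proof of Theorem A

### 4.1. Based primitives

Let $Z_k=k!\,i^{-k-1}a_{\gamma k}/a_{\gamma,-1}$. This is the coefficient of $\epsilon^{2k+2}$ in Theorem C. The constant term of $\tilde F$ contributes $\langle\mathcal V(L,0)\rangle$ to that formula. Expanding $\mathcal V$, we find that $Z_k$ is the sum of the integrals
$$\int_{0<s_1<\dots<s_m<L}\langle B_m(s_m)\cdots B_1(s_1)\rangle\,ds_1\cdots ds_m.\tag{4.1}$$
Here each $B_p$ is $i\tilde Q_{j_p}$, except that at most one of them may instead be $L^{-1}\tilde F_{j_p}$. The indices satisfy
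$$j_p\ge1,\qquad j_1+\dots+j_m=2k+2.$$

One passes from $Q_j$ to $\tilde Q_j$, and from $F_j$ to $\tilde F_j$, by substituting $X$ for $u$ and $-\dot X$ for $D_u$. By (1.2) and §1.1, the result is a combination of words in the $A_l,A_l^*$ whose coefficients are Fermi–Jacobi polynomials without integrations. In $B_p$, the word lengths and the Jacobi degrees are at most $j_p+2\le3j_p$.

By (1.9), the integral (4.1) is therefore a sum of iterated integrals of products of such coefficients, multiplied by polynomials in the $\beta_j$. Take $s=s_m$ as the outer variable, and let $I_{\gamma k}(s)$ be $i^{k+1}L/k!$ times the sum of the resulting integrands. It is a Fermi–Jacobi–Floquet polynomial, and we can read off its properties.

(i) The factor $B_p$ with its integration has weight $-j_p/2$. So $Z_k$ and $I_{\gamma k}$ have weight $-k-1$. The jets that occur have order at most $\max(j_p+2)\le2k+4$.

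(ii) The Jacobi degree is at most $3\sum j_p=6k+6$.

(iii) There are $m-1\le2k+1$ indefinite integrations.

The words have total length at most $6k+6$, so the degree in the $\beta_j$ is at most $3k+3$.

### 4.2. Floquet primitives

To reach the bound $2k+2$ we remove $Q_1$. Expand $\tilde Q_1(s)$ in the monomials $A^{*\kappa}A^\nu$. Only $|\kappa|+|\nu|=1,3$ occur. By (1.3) and (1.4), the coefficient of such a monomial has multiplier $e^{i(\nu-\kappa)\cdot\alpha}$, which differs from $1$ by (0.2).

Replace each coefficient by its Floquet primitive. This gives $S(s)\in\mathcal E$ of degree at most $3$ with
$$\dot S=\tilde Q_1,\qquad S(L)=\mathcal M^{-1}S(0)\mathcal M.$$
Then $\mathcal V(s,s')=e^{i\epsilon S(s)}\mathcal V'(s,s')e^{-i\epsilon S(s')}$, where $\mathcal V'$ is formed like $\mathcal V$ from
$$Q'=e^{-i\epsilon\operatorname{ad}S}\tilde Q-\epsilon\int_0^1e^{-i\theta\epsilon\operatorname{ad}S}\tilde Q_1\,d\theta.$$
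In Theorem C the outer factors $e^{i\epsilon S(L)}$ and $e^{-i\epsilon S(0)}$ cancel, by (1.7). So (4.1) remains valid with $Q'$ and $F'=e^{-i\epsilon\operatorname{ad}S}\tilde F$ in place of $\tilde Q$ and $\tilde F$. By construction $Q'_1=0$.

The coefficients $Q_j'$ and $F_j'$ are linear combinations of $(\operatorname{ad}S)^l\tilde Q_{j-l}$ and $(\operatorname{ad}S)^l\tilde F_{j-l}$, respectively, with $0\le l<j$. Each $\operatorname{ad}S$ has weight $-\frac12$, involves jets of order at most $3$, and brings one integration. It raises the Jacobi degree by at most $3$ and, being a commutator, raises the word length by at most $1$.

Thus a factor of index $j$ has the same weight as before and Jacobi degree at most $3j$. It accounts for at most $j$ integrations, including its own in (4.1). So (i)–(iii) persist.

The word lengths in $Q'_j$ and $F_j'$ are still at most $j+2$ and $j$. Since $Q_1'=0$, at most $k+1$ factors come from $Q'$. The total length is therefore at most $(2k+2)+2(k+1)$, and (1.9) bounds the degree in the $\beta_j$ by $2k+2$.

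Finally, a jet of order $2k+4$ can occur only in the single factor $\tilde Q_{2k+2}$, whose words have length at most $2k+4$. Those terms have degree at most $k+2$. This proves (iv), and with it Theorem A apart from sharpness, which is proved in §5.2. ∎

## 5. Explicit formulae and sharpness in dimension 2

### 5.1. The invariant $a_{\gamma0}$

On a surface $g=J^2ds^2+dy^2$, where $J_{yy}=-KJ$. Hence
$$g^{00}=1+Ky^2+\tfrac13K_yy^3+\big(\tfrac23K^2+\tfrac1{12}K_{yy}\big)y^4+\cdots,$$
$$\mathcal L_1=-\tfrac16K_yu^3,\qquad\mathcal L_2=\tfrac12u^2(KD_s+D_sK)-\tfrac12D_s^2-\big(\tfrac13K^2+\tfrac1{24}K_{yy}\big)u^4+\tfrac14K.$$
The divisions of §2 give $Q_1=\frac16K_yu^3$, $F_1=0$ and $F_2=\frac12(D_u^2-Ku^2)$. The Weyl symbol of $Q_2$ is
$$\tfrac18\xi^4-\tfrac14Ku^2\xi^2+\tfrac1{24}(K_{yy}-K^2)u^4-\tfrac18K+i\big(\tfrac14\dot Ku^2-Ku\xi\big).$$

The mean of $\tilde F_2$ is a derivative of a periodic function, so it integrates to zero. The term in parentheses multiplied by $i$ also contributes zero, since $\dot K|Y|^2=\frac d{ds}(|\dot Y|^2+K|Y|^2)$. For Weyl-ordered products, $\frac d{ds}(X\dot X^3)=\dot X^4-3KX^2\dot X^2$. So the first two terms of the symbol may be replaced by $\frac1{24}\xi^4$.

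Wick's rule gives
$$\langle X^4\rangle=3(2\beta-1)^2|Y|^4,\qquad\langle\dot X^4\rangle=3(2\beta-1)^2|\dot Y|^4,$$
$$\langle X(s)^3X(s')^3\rangle=6\Gamma(s,s')^3+9\Gamma(s,s)\Gamma(s,s')\Gamma(s',s').$$
Inserting these in
$$\frac{a_{\gamma0}}{a_{\gamma,-1}}=-\int_0^L\langle\tilde Q_2\rangle\,ds-i\int_0^L\!\!\int_0^s\langle\tilde Q_1(s)\tilde Q_1(s')\rangle\,ds'ds$$
yields (0.3).

### 5.2. Sharpness of the Floquet degrees

Consider metrics $f^{-1}ds^2+dy^2$ on a torus, with $s\in\mathbb R/2\pi\mathbb Z$, where near $y=0$
$$\text{(a)}\ \ f=1+\Omega^2y^2+cy^4,\qquad\text{or}\qquad\text{(b)}\ \ f=1+\Omega^2y^2+y^3\cos s.$$
The geodesic $y=0$ has $L=2\pi$, $Y=(2\Omega)^{-1/2}e^{i\Omega s}$ and $\alpha=2\pi\Omega$. Let $\Omega\to1$ through irrational values, so that the hypothesis of [Z.1] holds throughout.

Then $|\beta|\to\infty$ and $\Gamma(s,s')/\beta\to\cos(s-s')$. The limit is the covariance of $\xi(s)=\xi_1\cos s+\xi_2\sin s$, where $\xi_1,\xi_2$ are independent standard Gaussian variables. Wick's rule also computes their moments, which we denote by $\mathbb E$.

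*Case (a).* The jets of $g$ are constant along $\gamma$. By induction, any fixed Fermi–Jacobi polynomial is a combination of the functions $s^pe^{i\ell\Omega s}$ with coefficients that stay bounded as $\Omega\to1$. Indeed, a based primitive preserves this property. Since $\Omega$ is irrational, a Floquet primitive applies only to a multiple of a single $e^{i\ell\Omega s}$ with $\ell\ne0$, and it divides by $i\ell\Omega$. So a formula of degree $d$ in $\beta$ would give $Z_k=O(|\beta|^d)$ for each $c$.

The parameter $c$ has weight $-4$. By (2.3), it occurs in $Q_j$ to a power at most $(j+2)/4$; in $F_j$ the power is at most $j/4$. The power is thus at most $j/2$, with equality only for the term $\frac12cu^4$ of $Q_2$. By (4.1), $Z_k$ is a polynomial in $c$ of degree at most $k+1$, and the coefficient of $c^{k+1}$ is
$$(i/2)^{k+1}\int_{0<s_1<\dots<s_{k+1}<2\pi}\langle X(s_{k+1})^4\cdots X(s_1)^4\rangle\,ds_1\cdots ds_{k+1}.$$
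After division by $\beta^{2k+2}$, this tends to
$$\frac{(i/2)^{k+1}}{(k+1)!}\,\mathbb E\Big[\Big(\int_0^{2\pi}\xi(s)^4ds\Big)^{k+1}\Big]\neq0.$$
By interpolation in $c$, the same coefficient would be $O(|\beta|^d)$. Hence $d\ge2k+2$. In particular, degree $k+2$ is impossible for every $k\ge1$.

*Case (b).* A polynomial formed with based primitives alone stays bounded on $[0,2\pi]$ as $\Omega\to1$. In (4.1), words of length $6k+6$ arise only when every factor is $i\tilde Q_1=\frac i2X^3\cos s$. Therefore
$$\beta^{-3k-3}Z_k\longrightarrow\frac{(i/2)^{2k+2}}{(2k+2)!}\,\mathbb E\Big[\Big(\int_0^{2\pi}\xi(s)^3\cos s\,ds\Big)^{2k+2}\Big].$$
The inner integral equals $\frac{3\pi}4\xi_1(\xi_1^2+\xi_2^2)$, so the limit is not zero. A formula with based primitives alone must have degree at least $3k+3$. This completes the proof of Theorem A. ∎
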